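# Stable Approximation Algorithms for Steiner Tree and TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Steiner Tree and TSP in a general metric space whose terminals are inserted and deleted one at a time. An algorithm is *$k$-stable* if no update makes it change more than $k$ edges of its solution. Gupta and Kumar (SODA 2014) left open whether constant stability and a constant approximation ratio can be achieved together for fully dynamic Steiner Tree. We prove that they can, with the best possible ratio.

- For fully dynamic Steiner Tree we give a deterministic $O(1/\varepsilon^3)$-stable $(2+\varepsilon)$-approximation algorithm. The constant 2 is optimal when points are revealed online.
- For insertions only, $k$ edge swaps per insertion give ratio $2+2/k$. In particular, a single swap gives ratio 4.
- For fully dynamic metric TSP we give an $O(1/\varepsilon^3)$-stable $(2+\varepsilon)$-approximation algorithm.
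- For some fixed $\varepsilon^*>0$, ratio $1+\varepsilon^*$ for Steiner Tree requires linear stability, even if the metric and all updates are known in advance.

## 1 Introduction

Let $(X,d)$ be a finite metric space and let $P\subseteq X$ be a set of *terminals*. An *edge* is a pair $e=xy$ of points, and its length is $|e|=d(x,y)$. Steiner Tree asks for a shortest tree whose vertex set contains $P$, and TSP asks for a shortest tour through $P$.

We study both problems in the *fully dynamic* model. Initially $P(0)=\emptyset$, and $P(t)$ arises from $P(t-1)$ by inserting or deleting one terminal. The algorithm learns of a point, and of its distances to earlier points, when the point is first inserted. For Steiner Tree it must output a tree $T_{\rm alg}(t)$ that contains $P(t)$. As in earlier work, former terminals may serve as Steiner points. We compare with $\mathrm{opt}(t)$, the length of an optimal Steiner tree for $P(t)$ in all of $X$. In the terminology of De Berg, Sadhukhan and Spieksma [1], an algorithm is a *$k$-stable $c$-approximation algorithm* if every update adds or removes at most $k$ edges in total, and the output is always within a factor $c$ of optimal.

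Stability bounds the changes at every update, which is harder than bounding their average. One insertion can halve the length of the minimum spanning tree. One deletion can hit a vertex of very high degree, or set off a long cascade of repairs. A stable algorithm has to postpone most of this work while further updates keep arriving.

**Related work.** Imase and Waxman [6] introduced the dynamic Steiner tree problem in 1991 and obtained a constant ratio with $O(t^{3/2})$ changes over $t$ updates.

For insertions only, Megow et al. [9] stay within a factor $1+\varepsilon$ of the minimum spanning tree using $O(\frac1\varepsilon\log\frac1\varepsilon)$ amortized changes. They also transfer their results to TSP. Gu, Gupta and Kumar [2] improved the amortized bound to $O(1/\varepsilon)$, and proved that one swap per insertion suffices for a constant ratio. Their constants are large: the basic version of their algorithm uses 72 swaps and guarantees a ratio of about 622.

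For the fully dynamic model, Łącki et al. [7] achieve ratio $2+\varepsilon$ with an amortized number of changes that is logarithmic in the aspect ratio; see also Gupta and Levin [4]. Gupta and Kumar [3] achieve a constant ratio with $O(1)$ amortized changes, and with $O(1)$ worst-case changes if there are only deletions. They pose the fully dynamic worst-case bound as an open problem. The recent account by Long et al. [8] still lists only amortized bounds for this model.

**Our contribution.** All our algorithms are deterministic, and their update time is polynomial in the number of points seen so far.

- Section 2 adapts the main algorithmic idea of [1], that a slowly changing optimum can be tracked with a bounded number of improvements per update, to solutions with edge lengths.
- Section 3 treats Steiner Tree. After two lower bounds, it presents (i) a $(2k+1)$-stable $(2+2/k)$-approximation algorithm for insertions, and (ii) our main result, an $O(1/\varepsilon^3)$-stable $(2+\varepsilon)$-approximation algorithm for the fully dynamic model. The latter solves the problem of Gupta and Kumar.
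- Section 4 carries both algorithms over to TSP.

## 2 Local search, one scale at a time

De Berg et al. [1] derive stability from two ingredients: an update changes the optimum by a bounded amount, and a poor solution admits a small improving step. An algorithm that improves faster than the adversary does damage then keeps up. In their phase-based algorithms, this means that each phase is short compared with the size of the solution.

These arguments count vertices, and they fail for lengths. An update can change $\mathrm{opt}$ by an arbitrary factor, while an improving step may gain almost nothing. We recover both ingredients by treating each length scale separately.

For a forest $T$, let $w(T)$ be its length and let $n_T(r)$ be its number of edges longer than $r$. The *$r$-clusters* of $T$ are the components that remain when these edges are deleted. A tree therefore has $n_T(r)+1$ such clusters. The *truncated length* of $T$ is
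$$w_s(T)=\sum_{e\in T}\min(|e|,s)=\int_0^s n_T(r)\,dr .$$

For a nonempty set $Q$, let $h_Q(s)$ be the minimum of $w_s(H)$ over all Hamiltonian paths $H$ on $Q$. This function is continuous and piecewise linear. Throughout, a prime denotes the right derivative. For large $s$, the value $h_Q(s)$ equals $\mathrm{path}(Q)$, the length of a shortest Hamiltonian path. Doubling and shortcutting an optimal Steiner tree gives
$$\mathrm{path}(P(t))\le 2\,\mathrm{opt}(t).\tag{1}$$
Our algorithms never compute $h_Q$. We use it in the analysis because, unlike the minimum spanning tree, it is continuous in the following sense.

**Lemma 2.1.** *Let $v\notin Q$ and $\delta=d(v,Q)$. Then $0\le h_{Q\cup\{v\}}(s)-h_Q(s)\le\min(2\delta,s)$, and the difference equals $s$ if $s\le\delta$.*

*Proof.* The function $\min(d,s)$ satisfies the triangle inequality, so skipping $v$ in a path does not increase $w_s$. If $s\le\delta$, every edge at $v$ contributes $s$. Skipping $v$ then drops one such edge, or replaces two of them by a single edge, and thus saves at least $s$. Conversely, $v$ can be appended to a path on $Q$ at cost at most $s$, or inserted next to its nearest neighbor at cost at most $2\delta$. ∎

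Let $T$ be a spanning tree of $Q$. A *swap* is a pair $(e,f)$ with $e\in T$ and $f\notin T$ such that $T-e+f$ is a spanning tree of $Q$. Swaps provide the second ingredient.

**Lemma 2.2.** *Let $a\le b$, and suppose that no swap has $|f|\le a$ and $|e|>b$. Then points of $Q$ at distance at most $a$ lie in the same $b$-cluster of $T$, and $n_T(b)\le h_Q'(a)$.*

*Proof.* If an edge $f$ with $|f|\le a$ joined two different $b$-clusters, the path in $T$ between its endpoints would contain an edge $e$ with $|e|>b$, and $(e,f)$ would be a swap. Next, $h_Q$ is a minimum of finitely many piecewise linear functions, so $h'_Q(a)=n_H(a)$ for some Hamiltonian path $H$. Every $a$-cluster of $H$ lies in a single $b$-cluster of $T$, and hence $n_T(b)\le n_H(a)$. ∎

## 3 Steiner Tree

We first show which ratios are out of reach, and then describe the two algorithms.

### 3.1 No stable approximation scheme

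The following example goes back to Megow et al. [9].

**Observation 3.1.** *No algorithm with constant stability has approximation ratio below 2.*

*Proof.* Insert $N$ points at pairwise distance 2, and then a point at distance 1 from all of them. A $k$-stable algorithm retains at least $N-1-k$ edges of length 2, whereas the optimum is $N$. ∎

This example hides the last point from the algorithm. A weaker bound survives when nothing is hidden and every point of $X$ may be used as a Steiner point. It follows the lower-bound method of [1] and uses their expanders, which are due to Alon.

**Proposition 3.2** ([1, Proposition 3.1] with $\mu=1/4$)**.** *There are constants $\beta,\gamma\in(0,1)$ such that, for arbitrarily large $N$, there is a bipartite graph of maximum degree 3 with sides of sizes $|L|=(1+\gamma)N$ and $|R|=N$, in which every $S\subseteq L$ with $|S|\le\beta N$ has at least $\frac32|S|$ neighbors.*

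**Theorem 3.3.** *For some constant $\varepsilon^*>0$, maintaining a $(1+\varepsilon^*)$-approximate Steiner tree during $O(N)$ insertions requires stability $\Omega(N)$, even if the metric and the insertions are known in advance.*

*Proof.* The space consists of a root $o$ and one point for every vertex and every edge of the expander. A vertex-point is at distance 1 from $o$ and from its incident edge-points. All other distances are 2. We insert $o$, and then the edge-points in batches, one batch for the edges of each vertex in $L$.

Suppose that $j$ batches with $m$ points in total have arrived. Then $\mathrm{opt}\le m+\min(j,N)\le4N$. Let $T$ be the current tree, rooted at $o$, and let $S$ consist of those of the $j$ processed vertices of $L$ that are not in $T$.

Every non-root point of $T$ has a parent edge of length at least 1. An edge-point with neither endpoint in $T$ has a parent edge of length 2. Each neighbor of $S$ is either in $T$ or is the endpoint in $R$ of such an edge-point. Hence, if $|S|\le\beta N$,
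$$w(T)\ge m+(j-|S|)+\tfrac32|S|=m+j+\tfrac12|S|.$$

For a $k$-stable algorithm, a batch changes $|S|$ by at most $6k+1$. Assume that $6k+1\le\beta N/2$. If $|S|$ reaches $\beta N/2$ after some batch, then after the first such batch $|S|\le\beta N$, and so $w(T)\ge\mathrm{opt}+\beta N/4$. Otherwise $w(T)\ge\mathrm{opt}+\gamma N$ after the last batch. Thus any $\varepsilon^*<\min(\beta/16,\gamma/4)$ works. ∎

### 3.2 Constant-stability algorithms

**A $(2k+1)$-stable $(2+2/k)$-approximation algorithm for insertions.** Fix an integer $k\ge1$ and let $\alpha=1+1/k$. We maintain a spanning tree $T$ of the terminals. Every terminal after the first is handled as follows.

> **Algorithm 1** Shortest-Swap-First($v$)
>
> 1. Connect $v$ to a nearest terminal, and let $\delta$ be the length of this edge.
> 2. Repeat $k$ times: among the swaps $(e,f)$ with $|e|>\alpha\max(|f|,\delta)$, if there are any, perform one that minimizes $|f|$.

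**Lemma 3.4.** *After each insertion, $\Gamma(s):=\sum_{e\in T}\min(|e|/\alpha,s)-h_P(s)\le0$ for all $s\ge 0$.*

*Proof.* This holds for a single terminal. Assume that it holds before $v$ arrives. We show by induction on $j$ that after $j$ iterations of Step 2,
$$\Gamma(s)\le0\ \text{ for } s\le\delta,\qquad\text{and}\qquad\Gamma(s)\le\frac{k-j}{k+1}\,\delta\ \text{ for all } s .$$
Step 1 adds $\min(\delta/\alpha,s)$ to the sum, and $\delta/\alpha=k\delta/(k+1)$. So the case $j=0$ follows from Lemma 2.1.

Suppose that the next iteration selects $(e,f)$, and let $r=\max(|f|,\delta)$. If it selects nothing, let $r=\infty$. For $\delta\le s<r$, there is no swap $(e',f')$ with $|f'|\le s$ and $|e'|>\alpha s$, because it would have been preferred. Lemma 2.2 gives $\Gamma'(s)=n_T(\alpha s)-h'_P(s)\le0$ for these $s$. Hence $\Gamma(s)\le0$ for all $s\le r$, which settles the case $r=\infty$.

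Otherwise, the swap increases no value of $\Gamma$, and for $s\ge r$ it decreases $\Gamma(s)$ by at least $r-r/\alpha\ge\delta/(k+1)$. This proves the induction step, and $j=k$ gives the lemma. ∎

For large $s$ the lemma says that $w(T)\le\alpha\cdot\mathrm{path}(P)$. Together with (1), this proves our first upper bound.

**Theorem 3.5.** *Under insertions, one new edge and at most $k$ swaps per insertion suffice to maintain a spanning tree of $P(t)$ of length at most $(1+1/k)\,\mathrm{path}(P(t))\le(2+2/k)\,\mathrm{opt}(t)$.*

**An $O(1/\varepsilon^3)$-stable $(2+\varepsilon)$-approximation algorithm for insertions and deletions.** Fix an integer $D\ge2$, and from now on let
$$\alpha=\frac{D}{D-1},\qquad K=4(D+1)^3 .$$
We restart whenever the last terminal is deleted, which changes no output edge. So we may assume that there is always a terminal.

A *state* consists of the terminal set $P$ and a working tree $T$ on a set $Q\supseteq P$. The points of $Q\setminus P$ are former terminals, which we call *ghosts*. A cluster is *dead* if it contains only ghosts, and *live* otherwise. We write $n(r)$ for $n_T(r)$, and $z(r)$ for the number of dead $r$-clusters. There are two kinds of *moves*, each with a *scale* and a *charge*.

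- A *swap* $(e,f)$ with $|e|>\alpha|f|$ has scale $|e|$ and charge 1.
- A *removal* applies to a set $C$ that is a dead $r$-cluster for some $r\ge0$ and has $q\le D$ leaving edges. Let these edges be $e_1,\dots,e_q$, where $e_1$ is a shortest one, and let $x_1,\dots,x_q$ be their endpoints outside $C$. The removal deletes $C$ and adds the edges $x_1x_2,\dots,x_1x_q$. It has scale $|e_1|$ and charge $D$.

For a removal, let $T_C$ be the tree formed by $e_1$ and the edges inside $C$. Its longest edge is $e_1$. The *height* of a state is the largest scale of an available move, or 0 if no move is available.

The first insertion creates a one-point tree. Each later update starts a *round*.

> **Algorithm 2** Largest-Scale-First($v$)
>
> 1. If $v$ is deleted, make it a ghost. If $v$ is inserted, make it a terminal and, unless it is already in $Q$, connect it to a nearest point of $Q$.
> 2. While a move is available and the total charge in this round is less than $K$, perform a move of largest scale.
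> 3. The *states of the round* are those reached after Step 1 and after each move. Select one of minimum height and output its skeleton.

The *skeleton* of a state is obtained by repeatedly deleting ghost leaves, and then shortcutting all ghosts of degree 2. It is no longer than $T$. The next round continues from the last state of this round, which need not be the selected one.

The ingredients of the algorithm have precedents. Swaps and the retention of high-degree ghosts appear in [6, 7], the removal of low-degree dead clusters in [3], and priority for large scales in [2, 3]. Our task is to show that the search can be cut off after constant charge, even though it may never reach a local optimum. We begin with the stability.

**Lemma 3.6.** *Largest-Scale-First is $O(D^3)$-stable.*

*Proof.* Turning a ghost $x$ into a terminal extends the minimal subtree spanning $P$ by a path, possibly empty, from $x$ to a vertex $y$ of that subtree. The skeleton gains at most the edge $xy$, and at most one of its edges is split at $y$. So switching the status of a vertex changes at most 4 skeleton edges. The same bound holds for an update, since a new point can first be attached as a ghost leaf.

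To count the changes caused by a swap, temporarily make the endpoints of $e$ and $f$ terminals. The swap then exchanges one skeleton edge for another, so there are at most $16+2+16=34$ changes in total.

For a removal, temporarily make $x_1,\dots,x_q$ terminals. The set $C$ and its leaving edges then contribute at most $2q$ skeleton edges, because the ghosts in a skeleton have degree at least 3. These edges are replaced by $q-1$ new ones, so there are at most $4q+3q+4q\le11D$ changes.

Consecutive selected states are separated by one update and by moves of total charge less than $2(K+D)$. Hence the stability is at most $68(K+D)+4$. ∎

We turn to the approximation ratio. The next lemma shows that a state of height at most $r$ is good at scale $r$, even when compared with a solution for slightly different terminals.

**Lemma 3.7.** *Consider a state of height at most $r$.*

1. *We have $z(r)\le n(r)/D$.*
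2. *If $H$ is a spanning tree of maximum degree at most $D$ on a set $P'$ with $|P\triangle P'|\le m$, then $n(r)\le\alpha\, n_H(r/\alpha)+Dm$.*

*Proof.* Contract the $r$-clusters and root the resulting tree, which has $n(r)$ edges, at a live cluster. Every dead cluster has more than $D$ leaving edges, as otherwise its removal would be a move of scale greater than $r$. So it has at least $D$ children, which proves part 1. It follows that at least $1+n(r)/\alpha$ clusters are live.

Take the edges of $H$ of length at most $r/\alpha$, delete the points of $P'\setminus P$, and add the points of $P\setminus P'$ as isolated vertices. This gives a forest on $P$ with at most $1+n_H(r/\alpha)+(D-1)m$ components. By Lemma 2.2, each component lies in a single $r$-cluster. Hence $n(r)/\alpha\le n_H(r/\alpha)+(D-1)m$, and part 2 follows because $\alpha(D-1)=D$. ∎

Moreover, work above a scale does no harm at that scale.

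**Lemma 3.8.** *Let $r\ge0$. Each of $n(r)$ and $z(r)$ increases by at most 1 in an update, by at most $D$ in a move, and not at all in a move of scale greater than $r$. A removal of scale greater than $r$ decreases $z(r)$ by at least $n_{T_C}(r)$.*

*Proof.* An update adds at most one leaf or changes the status of one vertex. For moves, note that adding an edge can only merge clusters, which increases neither the number of clusters nor the number of dead ones.

Deleting the edge $e$ of a swap splits at most one cluster in two, and splits none if $|e|>r$. In a removal of scale at most $r$, the set $C$ lies in one cluster, the rest of which falls into at most $q\le D$ pieces. In a removal of scale greater than $r$, the set $C$ is a union of exactly $n_{T_C}(r)$ dead clusters. ∎

It remains to show that no scale is neglected for too long. For this we bound the number of moves using a family of potentials. Logarithmic potentials underlie the amortized bounds in [2, 3]. Ours weighs an edge linearly up to a threshold $\rho$ and logarithmically beyond it, and the threshold will rise during the argument.

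For $\rho>0$, define the *$\rho$-average* of a function $g$ as $\rho\int_\rho^\infty g(s)s^{-2}\,ds$. Let
$$\Delta(s)=w_s(T)-h_Q(s),$$
let $\Psi_\rho$ be the $\rho$-average of $\Delta$, and put $\Psi_0=0$. The indicator function of $s>a$ has $\rho$-average $\min(1,\rho/a)$. Since $\Delta$ vanishes near 0 and is constant for large $s$, it follows that for all $\rho\ge0$,
$$\Psi_\rho=\int_0^\infty\bigl(n(a)-h'_Q(a)\bigr)\min(1,\rho/a)\,da.\tag{2}$$

**Lemma 3.9.** *For every $\rho\ge0$:*

1. *$\Psi_\rho\ge-w_\rho(T)$.*
2. *An update increases $\Psi_\rho$ by at most $\rho$.*
3. *A swap of scale $\pi$ decreases $\Psi_\rho$ by at least $\min(\pi,\rho)/D$.*
4. *The removal of $C$ increases $\Psi_\rho$ by at most $D\,w_\rho(T_C)$.*
5. *If a state has height at most $\rho$ and $\rho'\ge\rho$, then $\Psi_{\rho'}-\Psi_\rho\le\int_\rho^{\rho'}n(r)\,dr$.*

*Proof.* Let $J_a(s)$ equal $a$ for $s>a$ and 0 otherwise. Its $\rho$-average is $\min(a,\rho)$, and
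$$\min(2a,s)-\min(a,s)\le J_a(s).\tag{3}$$

*Part 1.* Build $Q$ one point at a time along the edges of $T$. Lemma 2.1 gives $h_Q(s)\le\sum_{e\in T}\min(2|e|,s)$. By (3) we have $\Delta\ge-\sum_{e\in T}J_{|e|}$, and we take $\rho$-averages.

*Part 2.* An update changes $\Delta$ only if it attaches a new point, say at distance $\delta$. By Lemma 2.1, $\Delta$ then increases by at most $J_\delta$.

*Part 3.* We have $|e|-|f|>|e|/D$. By (2), the decrease is
$$\int_{|f|}^{|e|}\min(1,\rho/a)\,da\ \ge\ \frac{|e|}{D}\min(1,\rho/|e|)=\frac{\min(\pi,\rho)}{D}.$$

*Part 4.* Let $J=\sum_{e\in T_C}J_{|e|}$. As in part 1, $h_Q(s)-h_{Q\setminus C}(s)\le\sum_{e\in T_C}\min(2|e|,s)$. By (3), the change in $h$ and the loss of the edges of $T_C$ together increase $\Delta$ by at most $J$.

For $j\ge2$, the edge $e_j$ is replaced by an edge of length at most $|e_j|+w(T_C)$. If $s\le|e_j|$, this does not increase $w_s(T)$. If $s>|e_j|$, it increases $w_s(T)$ by at most $w(T_C)$, which equals $J(s)$ because no edge of $T_C$ is longer than $e_j$. In total, $\Delta$ increases by at most $qJ\le DJ$.

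*Part 5.* Let $r>\rho$. For $a\ge r$, Lemma 2.2 gives $h'_Q(a)\ge n(\alpha a)$. Differentiating (2), we obtain
$$\frac{d\Psi_r}{dr}\le\int_r^\infty\frac{n(a)-n(\alpha a)}{a}\,da=\int_r^{\alpha r}\frac{n(a)}{a}\,da\le n(r)\ln\alpha\le n(r).$$
Integrating over $r$ gives the claim. ∎

We now define a phase for every scale. Fix a time $t\ge2$. Let $\sigma_0,\dots,\sigma_I$ be all states from the initial one-point state to the end of round $t$. *Step $i$* leads from $\sigma_{i-1}$ to $\sigma_i$, and is either an update or a move. Let $\pi_i$ be the height of $\sigma_i$, and let $n_i$ be its function $n$. If step $i$ is a move, then its scale is $\pi_{i-1}$.

Let $T^*$ be the working tree of the state selected in round $t$, and let $\lambda$ be the height of that state. Define
$$\rho_i=\min(\lambda,\pi_i,\pi_{i+1},\dots,\pi_I).$$
Then $0=\rho_0\le\dots\le\rho_I=\lambda$, and
$$\rho_{i-1}=\min(\pi_{i-1},\rho_i).\tag{4}$$

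For $0\le r<\lambda$, let $i(r)$ be the last index with $\pi_{i(r)}\le r$. The *$r$-phase* consists of the steps $i>i(r)$, or equivalently those with $\rho_i>r$. It contains all of round $t$, including the update. Apart from possibly its first step, every move in the $r$-phase has scale greater than $r$. Let $m(r)\ge1$ be the number of updates in the $r$-phase, and put
$$U=\int_0^\lambda n_{i(r)}(r)\,dr,\qquad M=\int_0^\lambda m(r)\,dr=\sum_{\text{updates } i}\rho_i .$$

By Lemma 3.8, every state of round $t$ satisfies $n(r)\le n_{i(r)}(r)+D+m(r)$ for $r<\lambda$. Since $D+m(r)\le(D+1)m(r)$, its working tree satisfies
$$w_\lambda(T)\le U+(D+1)M.\tag{5}$$
The central lemma states that, summed over all scales, the phases are short compared with the solution.

**Lemma 3.10.** $M\le U/(D+1)^2$.

*Proof.* Let $C_i$ be the set deleted in step $i$ if that step is a removal, and define
$$A=\sum_{\text{swaps } i}\rho_{i-1},\qquad B=\sum_{\text{removals } i}w_{\rho_{i-1}}(T_{C_i}).$$
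We bound $A+DB$ from below and from above.

*The algorithm does much work.* Consider an update $i$ with $\rho_i>0$. All states from $\sigma_i$ to $\sigma_I$ have positive height, so the round of this update reaches total charge at least $K$. Every move $j$ in that round has $\rho_{j-1}\ge\rho_i$. If the move is a removal, then $T_{C_j}$ has an edge of length $\pi_{j-1}\ge\rho_{j-1}$, so it contributes at least $\rho_{j-1}$ to $B$. Summing over all updates gives
$$KM\le A+DB.\tag{6}$$

*Removals.* Fix $r<\lambda$. By Lemma 3.7, $z(r)\le n_{i(r)}(r)/D$ when the $r$-phase begins. Every removal $i$ with $\rho_{i-1}>r$ belongs to this phase and has scale greater than $r$. Since $z(r)$ is never negative, Lemma 3.8 gives
$$\sum_{\text{removals } i\,:\ \rho_{i-1}>r}n_{T_{C_i}}(r)\ \le\ \frac{n_{i(r)}(r)}{D}+D+m(r).$$
Integrating over $0\le r<\lambda$ yields
$$B\le U/D+(D+1)M.\tag{7}$$

*Swaps.* We follow the value $\Psi_{\rho_i}(\sigma_i)$, which is 0 for $i=0$. To pass from $i-1$ to $i$, we first raise the threshold from $\rho_{i-1}$ to $\rho_i$ in state $\sigma_{i-1}$, and then perform step $i$.

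If $\rho_{i-1}<\rho_i$, then $\sigma_{i-1}$ has height $\rho_{i-1}$ by (4), and $i(r)=i-1$ for all $r\in[\rho_{i-1},\rho_i)$. By Lemma 3.9(5), raising the threshold therefore adds at most $U$ in total.

The updates add at most $M$, by Lemma 3.9(2). The swaps subtract at least $A/D$, by Lemma 3.9(3) and (4). In a removal $i$, no edge of $T_{C_i}$ is longer than $\pi_{i-1}$, so (4) gives $w_{\rho_i}(T_{C_i})=w_{\rho_{i-1}}(T_{C_i})$. Thus the removals add at most $DB$, by Lemma 3.9(4). We bound the final value from below by Lemma 3.9(1) and (5), and obtain
$$-U-(D+1)M\ \le\ \Psi_\lambda(\sigma_I)\ \le\ U+M-A/D+DB .$$
With (7), this gives
$$A\le3DU+(D^3+2D^2+2D)M.\tag{8}$$

Substituting (7) and (8) into (6), we find
$$4(D+1)^3M\le(3D+1)U+(D^3+3D^2+3D)M\le3(D+1)U+(D+1)^3M ,$$
which rearranges to the claimed bound. ∎

Short phases give the approximation guarantee.

**Lemma 3.11.** *Let $H$ be any spanning tree of $P(t)$ of maximum degree at most $D$. Then $w(T_{\rm alg}(t))\le\alpha^4\,w(H)$.*

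*Proof.* Let $V=U+\int_\lambda^\infty n_{T^*}(r)\,dr$. For $r<\lambda$, apply Lemma 3.7(2) to $\sigma_{i(r)}$ with $m=m(r)$. For $r\ge\lambda$, apply it to the selected state with $m=0$. Integrating over $r$ gives
$$V\le\alpha\int_0^\infty n_H(r/\alpha)\,dr+DM=\alpha^2w(H)+DM .$$
By Lemma 3.10 we have $DM\le V/D$, and hence $V\le\alpha^3w(H)$. Finally, (5) and Lemma 3.10 imply
$$w(T_{\rm alg}(t))\le w(T^*)\le V+(D+1)M\le\Bigl(1+\frac1{D+1}\Bigr)V\le\alpha^4w(H).\qquad∎$$

For $0<\varepsilon\le1$, choose $D=1+\lceil16/\varepsilon\rceil$, so that $\alpha^4\le e^{\varepsilon/4}\le1+\varepsilon/2$. Let $H$ be a shortest Hamiltonian path on $P(t)$. Lemmas 3.6 and 3.11 and inequality (1) now yield our main result.

**Theorem 3.12.** *For every $0<\varepsilon\le1$, fully dynamic Steiner Tree in general metric spaces admits a deterministic $O(1/\varepsilon^3)$-stable algorithm whose tree always has length at most $(1+\varepsilon/2)\,\mathrm{path}(P(t))\le(2+\varepsilon)\,\mathrm{opt}(t)$.*

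## 4 TSP

Both algorithms compete with a shortest Hamiltonian path, which is no longer than an optimal tour. It therefore suffices to shortcut their trees in a stable way. Megow et al. [9] showed how to do this under insertions. The version below also allows deletions and Steiner points, and uses the standard Euler-tour representation of a dynamic forest [5].

**Lemma 4.1.** *From a $k$-stable algorithm for Steiner Tree one obtains a $(4k+3)$-stable algorithm that maintains a tour on $P(t)$ of length at most $2w(T_{\rm alg}(t))$.*

*Proof.* For each component of a forest, keep a closed walk that traverses every edge once in each direction, stored as a cyclic list. Each terminal has one token in the list, placed at a moment when the walk is at that terminal. The cyclic order of the tokens is a tour, and by the triangle inequality it is at most twice as long as the component.

Deleting an edge $xy$ splits a list $(xy,W_1,yx,W_2)$ into the cyclic lists $W_1$ and $W_2$. Adding an edge between two components is the reverse operation. Either operation destroys at most two adjacencies between tokens and creates at most two. Adding or deleting a token changes at most three adjacencies. To process an update, we perform all edge deletions before all edge additions, so that the graph remains a forest, and we add or delete one token. ∎

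We apply this lemma to Theorems 3.5 and 3.12.

**Theorem 4.2.** *For every $0<\varepsilon\le1$, fully dynamic metric TSP admits a deterministic $O(1/\varepsilon^3)$-stable $(2+\varepsilon)$-approximation algorithm. For insertions only, it admits an $(8k+7)$-stable $(2+2/k)$-approximation algorithm for every integer $k\ge1$.*

Dropping one edge from the fully dynamic tour gives a path on $P(t)$ of length at most $(4+2\varepsilon)\,\mathrm{opt}(t)$. So Steiner Tree admits constant stability and a constant ratio even when deleted points must leave the tree immediately.

## 5 Concluding remarks

Constant stability suffices to maintain a fully dynamic Steiner tree within any factor above 2, and it does not suffice for any factor below 2. We have not determined the optimal dependence on $\varepsilon$. Can the fully dynamic bound $O(1/\varepsilon^3)$ be lowered to the $O(1/\varepsilon)$ that we obtain for insertions? When the metric is known in advance, our results place the best ratio between $1+\varepsilon^*$ and 2, and it would be interesting to locate it. Finally, we do not know whether ratio $2+\varepsilon$ can be achieved with constant stability if deleted points may not be used.
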